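\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\baselineskip=17pt

\title{Scott Sentences for Typical Finitely Generated Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvir, Knight, and McCoy asked whether there is a precise sense in which most finitely generated groups have a $d$-$\Sigma_2$ Scott sentence. We show that this holds in the sense of Baire category, in every isomorphism-invariant subspace of the space of marked groups, and likewise for structures in any countable language. In fact, on a comeager part of each such space, a single $\Pi_1$ formula defines the generating tuples. It follows that every $\Pi_2$ sentence with a finitely generated model has one with a $d$-$\Sigma_2$ Scott sentence. We show that a finitely generated structure with no $d$-$\Sigma_2$ Scott sentence is condensed, in the sense of Osin. Consequently, if a $\Pi_2$ sentence has fewer than continuum many finitely generated models, then all of them have $d$-$\Sigma_2$ Scott sentences. Finally, we show that every countable group embeds in a finitely generated simple group with no $d$-$\Sigma_2$ Scott sentence.
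\end{abstract}

\section{Introduction}

Throughout, languages and structures are countable. We measure the complexity of $L_{\omega_1\omega}$-formulas in the usual way.

\begin{enumerate}
\item The finitary quantifier-free formulas count as both $\Sigma_0$ and $\Pi_0$.
\item Suppose $\alpha>0$.
\begin{enumerate}
\item The $\Sigma_\alpha$ formulas have the form $\bigvee_{i}(\exists\bar u_i)\psi_i$, with each $\psi_i$ in $\Pi_\beta$ for some $\beta<\alpha$.
\item The $\Pi_\alpha$ formulas have the form $\bigwedge_{i}(\forall\bar u_i)\psi_i$, with each $\psi_i$ in $\Sigma_\beta$ for some $\beta<\alpha$.
\end{enumerate}
\item The $d$-$\Sigma_\alpha$ formulas have the form $\varphi\ \&\ \psi$, with $\varphi$ in $\Sigma_\alpha$ and $\psi$ in $\Pi_\alpha$.
\end{enumerate}

By a theorem of Scott \cite{Scott}, each countable structure is, up to isomorphism, the only countable model of some sentence of $L_{\omega_1\omega}$, its \emph{Scott sentence}. The complexity of this sentence is tied to that of the automorphism orbits \cite{Montalban}.

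\begin{thm}[Montalb\'an]
\label{Montalban}
For $\alpha\geq 1$, a structure has a $\Pi_{\alpha+1}$ Scott sentence iff each tuple has an orbit defined by a $\Sigma_\alpha$ formula.
\end{thm}

A finitely generated structure always has a $\Sigma_3$ Scott sentence. Knight and Saraph \cite{KS}, Ho \cite{Ho}, and others found $d$-$\Sigma_2$ Scott sentences for many familiar groups. Harrison-Trainor and Ho \cite{HH} then identified the obstruction. Recall that a substructure $\B\subseteq\A$ is \emph{existentially closed} in $\A$ if every finitary existential sentence with parameters from $\B$ that holds in $\A$ also holds in $\B$.

\begin{defn}[Harrison-Trainor--Ho]
A finitely generated structure $\A$ is \emph{self-reflective} if it is isomorphic to a proper substructure that is existentially closed in $\A$.
\end{defn}

\begin{thm}[Harrison-Trainor--Ho]
\label{HH}
A finitely generated structure has a $d$-$\Sigma_2$ Scott sentence iff it is not self-reflective. There is a self-reflective finitely generated group.
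\end{thm}

Alvir, Knight, and McCoy \cite{AKM} showed that a finitely generated group has a $d$-$\Sigma_2$ Scott sentence iff a $\Pi_1$ formula defines the orbit of a generating tuple. Their Problem 2 asks for a precise sense in which most finitely generated groups are not self-reflective, and it suggests limiting density as one possibility.

For finite presentations with fixed numbers of generators and relators, there is an answer in terms of density. Almost all such groups are hyperbolic \cite{Olshanskii}, and Paolini \cite{Paolini} showed that hyperbolic groups have computable $d$-$\Sigma_2$ Scott sentences. However, this concerns only countably many of the finitely generated groups. It also says nothing about classes, such as the amenable groups or the torsion groups, that a random presentation misses. We use Baire category instead.

\bigskip

In Section 2, we recall the space of marked structures, which for groups is due to Grigorchuk \cite{Grigorchuk}.

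In Section 3, we prove the main result, Theorem \ref{main}. In each isomorphism-invariant subspace, there is one $\Pi_1$ formula that defines the generating tuples in all members outside a meager set. So the self-reflective structures are meager in \emph{every} invariant subspace. This answers the first question in Problem 2 of \cite{AKM}. It also shows that a $\Pi_2$ sentence with a finitely generated model has one with a $d$-$\Sigma_2$ Scott sentence. By contrast, Harrison-Trainor \cite{HT} showed that for each countable $\alpha$, there is a satisfiable $\Pi_2$ sentence all of whose models have Scott rank at least $\alpha$.

In Section 4, we connect self-reflectivity with Osin's notion of a \emph{condensed} group \cite{Osin}. We show that self-reflective structures are condensed. This gives a dichotomy, Theorem \ref{dichotomy}. For a $\Pi_2$ sentence, either all finitely generated models have $d$-$\Sigma_2$ Scott sentences, or there are continuum many for which $d$-$\Sigma_2$ is optimal, and isomorphism among these is not smooth. The category arguments in Proposition \ref{exact} are standard, and Osin used them for marked groups.

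In Section 5, we use the twisted Brin--Thompson groups of Belk and Zaremsky \cite{BZ} to embed an arbitrary countable group in a self-reflective simple group.

We should be clear about the scope of these results. The methods are elementary, and the Scott sentences that they produce need not be computable. We prove nothing new about limiting density or measure.

\section{Marked structures}

Fix a language $L$ and $n\geq 1$. The tuples $\bar x$ and $\bar y$ have length $n$, and $\bar v$ and $\bar w$ always denote $n$-tuples of terms in $n$ variables.

A \emph{marked structure} is a pair $(\A,\bar a)$, where $\bar a$ is an $n$-tuple generating $\A$. We identify two marked structures if there is an isomorphism that respects the tuples. Thus, $(\A,\bar a)$ is determined by the set of atomic formulas true of $\bar a$. Let $M_n$ be the set of marked structures. It is a compact metrizable space, with basic clopen sets
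\[
[\delta]=\{(\A,\bar a):\A\models\delta(\bar a)\},
\]
for $\delta(\bar x)$ finitary and quantifier-free.

We write $[\A]$ for the set of all points $(\A,\bar c)\in M_n$, and we call this the \emph{class} of $\A$. It is countable. A set $X\subseteq M_n$ is \emph{invariant} if it is a union of classes. For a Borel set $X$, isomorphism on $X$ is \emph{smooth} if there is a Borel map from $X$ to $2^\omega$ that takes the same value on two points just when they lie in the same class.

We use two formulas.

\begin{enumerate}
\item $\gamma(\bar x)$ is the $\Pi_2$ formula $(\forall z)\bigvee_t z=t(\bar x)$, where $t$ ranges over terms. It says that $\bar x$ generates the structure.
\item $\Delta_{\bar a}(\bar x)$ is the conjunction of the atomic and negated atomic formulas true of $\bar a$. It is $\Pi_1$, and it has no parameters.
\end{enumerate}

\noindent
\textbf{Facts}: Let $\bar c$ be an $n$-tuple in $\A$.

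\begin{enumerate}
\item If $\bar w(\bar c)$ generates $\A$, then so does $\bar c$.
\item If $\bar c$ generates $\A$, then $\bar w(\bar c)$ generates $\A$ iff $\bar v(\bar w(\bar c))=\bar c$ for some $\bar v$.
\end{enumerate}

\begin{lem}
\label{Gdelta}
If $\psi$ is a $\Pi_2$ sentence, then the marked models of $\psi$ form an invariant $G_\delta$ subset of $M_n$.
\end{lem}

\begin{proof}
Each element of a marked structure is the value of a term at the marking. So we may replace universal quantifiers by conjunctions over terms, and existential quantifiers by disjunctions over terms. This expresses the set as a countable intersection of unions of basic clopen sets.
\end{proof}

Let $D_{\bar w,\bar v}$ be the clopen set $[\bar v(\bar w(\bar x))=\bar x]$. For $(\A,\bar a)\in D_{\bar w,\bar v}$, let $\Phi_{\bar w,\bar v}(\A,\bar a)=(\A,\bar w(\bar a))$.

\begin{lem}
\label{remarking}
The map $\Phi_{\bar w,\bar v}$ is a homeomorphism from $D_{\bar w,\bar v}$ onto $D_{\bar v,\bar w}$. Two points lie in the same class iff one of these maps takes the first to the second. The closure of an invariant set is invariant.
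\end{lem}

\begin{proof}
If $\bar v(\bar w(\bar a))=\bar a$ and $\bar b=\bar w(\bar a)$, then $\bar b$ generates $\A$ and $\bar w(\bar v(\bar b))=\bar b$. So $\Phi_{\bar w,\bar v}$ maps into $D_{\bar v,\bar w}$, and its inverse is $\Phi_{\bar v,\bar w}$. The preimage of $[\delta]$ is $D_{\bar w,\bar v}\cap[\delta(\bar w(\bar x))]$, so the maps are continuous. The second statement follows from Fact 2.

For the third, suppose $X$ is invariant, and points $p_k\in X$ converge to $p\in D_{\bar w,\bar v}$. For large $k$, the point $\Phi_{\bar w,\bar v}(p_k)$ is defined and lies in $X$. These points converge to $\Phi_{\bar w,\bar v}(p)$.
\end{proof}

\section{Defining the generating tuples}

The set of generating tuples is always defined by the $\Pi_2$ formula $\gamma$. In the typical structure, we can do better by one level, and we can do so uniformly.

\begin{thm}
\label{main}
Let $X\subseteq M_n$ be invariant. There is a $\Pi_1$ formula $\theta_X(\bar x)$ with the following features.
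\begin{enumerate}
\item For all $(\A,\bar a)\in X$, every $n$-tuple that generates $\A$ satisfies $\theta_X$.
\item For all $(\A,\bar a)\in X$ outside a set that is meager in $X$, every tuple that satisfies $\theta_X$ generates $\A$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $\bar w$, let
\[
N_{\bar w}=\{(\A,\bar a)\in X:\bar w(\bar a)\text{ does not generate }\A\}.
\]
By Fact 2, $N_{\bar w}=X\setminus\bigcup_{\bar v}D_{\bar w,\bar v}$, so $N_{\bar w}$ is closed in $X$. Hence, its boundary $\partial N_{\bar w}$, computed in $X$, is nowhere dense in $X$.

Let $P$ be the set of pairs $(\bar w,\delta)$ such that $[\delta]\cap X\subseteq N_{\bar w}$. We take $\theta_X(\bar x)$ to be
\[
\bigwedge_{(\bar w,\delta)\in P}(\forall\bar y)\,\neg\big(\delta(\bar y)\ \&\ \bar x=\bar w(\bar y)\big).
\]
This is a $\Pi_1$ formula.

For (1), suppose that $\bar b$ generates $\A$ and fails to satisfy $\theta_X$. There are $(\bar w,\delta)\in P$ and $\bar c$ such that $\A\models\delta(\bar c)$ and $\bar b=\bar w(\bar c)$. By Fact 1, $\bar c$ generates $\A$. Since $X$ is invariant, $(\A,\bar c)\in[\delta]\cap X\subseteq N_{\bar w}$. This says that $\bar w(\bar c)$ does not generate $\A$, a contradiction.

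For (2), suppose that $(\A,\bar a)\in X$ lies outside the meager set $\bigcup_{\bar w}\partial N_{\bar w}$. Let $\bar b$ be an $n$-tuple that does not generate $\A$, and write $\bar b=\bar w(\bar a)$. Then $(\A,\bar a)$ is in $N_{\bar w}$ and not on its boundary, so it is an interior point. Therefore, there is some $\delta$ true of $\bar a$ with $(\bar w,\delta)\in P$. Taking $\bar y=\bar a$, we see that $\bar b$ does not satisfy $\theta_X$.
\end{proof}

Let $\rho_X$ be the $\Pi_2$ sentence saying $(\forall\bar x)[\theta_X(\bar x)\rightarrow\gamma(\bar x)]$. The next result turns Theorem \ref{main} into Scott sentences, by the method of Ho's Generating Set Lemma \cite{Ho}.

\begin{cor}
\label{meager}
Let $X\subseteq M_n$ be invariant. The members of $X$ that satisfy $\rho_X$ form a comeager subset of $X$. Each such $(\A,\bar a)$ has the $d$-$\Sigma_2$ Scott sentence
\[
\rho_X\ \&\ (\exists\bar x)\big(\theta_X(\bar x)\ \&\ \Delta_{\bar a}(\bar x)\big).
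\]
In particular, the self-reflective members of $X$ form a meager subset of $X$.
\end{cor}

\begin{proof}
The first statement is Part (2) of Theorem \ref{main}. By Part (1), the displayed sentence holds in $\A$. Any model of it is generated by a tuple satisfying $\Delta_{\bar a}$, so it is isomorphic to $\A$. The last statement follows by Theorem \ref{HH}.
\end{proof}

Only the conjunct $\Delta_{\bar a}$ depends on the structure. The hypothesis of invariance cannot be dropped, since $X$ could otherwise consist of a single self-reflective point.

When $X$ is $G_\delta$, it is a Polish space, so its comeager subsets are dense. By Lemma \ref{Gdelta}, this applies to the $n$-generated groups, and to those that are torsion-free, or torsion, or simple, or amenable, or in a given variety. Each of these classes is axiomatized by a $\Pi_2$ sentence; for amenability, we use F\o lner's condition. By Lemma \ref{remarking}, it also applies to the closure of any invariant set, such as the set of hyperbolic groups or the set of finite groups.

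\begin{cor}
\label{basis}
If a $\Pi_2$ sentence $\psi$ has an $n$-generated model, then it has an $n$-generated model with a $d$-$\Sigma_2$ Scott sentence. Moreover, there is a $d$-$\Sigma_2$ sentence whose models are all $n$-generated models of $\psi$, and which holds in a comeager set of the marked models of $\psi$.
\end{cor}

\begin{proof}
Let $X$ be the set of marked models of $\psi$ in $M_n$. This is a non-empty Polish space, so the comeager set in Corollary \ref{meager} is non-empty. For the second statement, take $\psi\ \&\ \rho_X\ \&\ (\exists\bar x)\theta_X(\bar x)$.
\end{proof}

\noindent
\textbf{Example 1}. We cannot replace $\Pi_2$ by $\Pi_3$ in Corollary \ref{basis}. Harrison-Trainor and Ho \cite{HH2} observed that each finitely generated structure is the only finitely generated model of some $\Pi_3$ sentence. For $(\A,\bar a)$, the sentence says that every finite tuple lies in the substructure generated by some tuple satisfying $\Delta_{\bar a}$. We apply this to a self-reflective structure.

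\section{Condensed structures}

For groups, the following definition is due to Osin \cite{Osin}.

\begin{defn}[Osin]
A finitely generated structure $\A$ is \emph{condensed} if for each $n$, the class $[\A]\subseteq M_n$ has no isolated points.
\end{defn}

\subsection{A characterization of self-reflective structures}

We show that the self-reflective structures are those that are condensed in a particularly uniform way.

\begin{thm}
\label{characterization}
For $(\A,\bar a)\in M_n$, the following are equivalent:
\begin{enumerate}
\item $\A$ is self-reflective,
\item there is some $\bar w$ such that
\begin{enumerate}
\item $\bar w(\bar a)$ satisfies $\Delta_{\bar a}$ but does not generate $\A$, and
\item for each finitary quantifier-free $\delta$ true of $\bar a$, there is a tuple $\bar c$ in $\A$ such that $\A\models\delta(\bar c)$ and $\bar w(\bar c)=\bar a$.
\end{enumerate}
\end{enumerate}
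\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$, let $f$ be an isomorphism from $\A$ onto a proper existentially closed substructure $\B$. Let $\bar b=f(\bar a)$, and write $\bar b=\bar w(\bar a)$. Then (a) is clear. Suppose $\delta$ is true of $\bar a$. The sentence
\[
(\exists\bar y)\big(\delta(\bar y)\ \&\ \bar w(\bar y)=\bar b\big)
\]
holds in $\A$, so it has a witness in $\B$. Applying $f^{-1}$ to this witness, we get $\bar c$ as in (b).

For $(2)\Rightarrow(1)$, let $\B$ be generated by $\bar b=\bar w(\bar a)$. By (a), $\B$ is a proper substructure, and $(\A,\bar a)\cong(\B,\bar b)$. Since every element of $\B$ is a term in $\bar b$, it is enough to consider existential sentences with parameters $\bar b$.

Suppose that $\A\models\chi(\bar b,\bar d)$, where $\chi$ is finitary and quantifier-free. Write $\bar d=\bar t(\bar a)$, for a tuple of terms $\bar t$. The formula $\chi(\bar w(\bar y),\bar t(\bar y))$ is true of $\bar a$. By (b), it is true of some $\bar c$ with $\bar w(\bar c)=\bar a$. So $\A\models(\exists\bar z)\chi(\bar a,\bar z)$. Using the isomorphism, we get $\B\models(\exists\bar z)\chi(\bar b,\bar z)$.
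\end{proof}

\begin{cor}
\label{condensed}
A finitely generated structure with no $d$-$\Sigma_2$ Scott sentence is condensed. A finitely generated structure with a $\Pi_2$ Scott sentence is isolated in its class, for every marking.
\end{cor}

\begin{proof}
Let $\bar a$ be any generating tuple for $\A$. Suppose that there is no $d$-$\Sigma_2$ Scott sentence. By Theorem \ref{HH}, $\A$ is self-reflective, so we have $\bar w$ as in Theorem \ref{characterization}. Given a neighborhood $[\delta]$ of $(\A,\bar a)$, take $\bar c$ as in (b). By Fact 1, $\bar c$ generates $\A$, so $(\A,\bar c)\in[\delta]\cap[\A]$. This point differs from $(\A,\bar a)$, since $\bar w(\bar c)$ generates $\A$ and $\bar w(\bar a)$ does not.

Now, suppose that there is a $\Pi_2$ Scott sentence. By Theorem \ref{Montalban}, a $\Sigma_1$ formula defines the orbit of $\bar a$. We choose a disjunct true of $\bar a$, and we write its witnesses as terms in $\bar a$. This gives a finitary quantifier-free formula $\delta$, true of $\bar a$, that is satisfied only by tuples in the orbit. Then $[\delta]\cap[\A]=\{(\A,\bar a)\}$.
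\end{proof}

\subsection{Counting finitely generated models}

In a space with a dense class and no isolated points, we can determine the typical complexity exactly.

\begin{prop}
\label{exact}
Let $X\subseteq M_n$ be a non-empty invariant $G_\delta$ set with no isolated points, and suppose that some class is dense in $X$. Then there is an invariant dense $G_\delta$ set $Y\subseteq X$ such that
\begin{enumerate}
\item each member of $Y$ has a $d$-$\Sigma_2$ Scott sentence, and none has a Scott sentence that is $\Pi_2$ or $\Sigma_2$,
\item $Y$ contains $2^{\aleph_0}$ classes, and isomorphism on $Y$ is not smooth.
\end{enumerate}
\end{prop}

\begin{proof}
For a non-empty open $U\subseteq X$, let $U^*$ be the union of the classes that meet $U$. By Lemma \ref{remarking}, $U^*$ is open in $X$. It contains the dense class, so it is dense. Let $Y$ consist of the models of $\rho_X$ in $X$ that lie in $U^*$ for all non-empty basic open $U\subseteq X$. By Lemma \ref{Gdelta} and Corollary \ref{meager}, $Y$ is an invariant dense $G_\delta$ set, and its members have $d$-$\Sigma_2$ Scott sentences.

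Take $(\A,\bar a)\in Y$. The class $[\A]$ is dense in $X$, and $X$ has no isolated points, so $[\A]$ has none. By Corollary \ref{condensed}, there is no $\Pi_2$ Scott sentence. Since $[\A]$ is infinite, so is $\A$. The union of a strictly increasing elementary chain of countable structures, starting with $\A$, is not finitely generated, and it satisfies every $\Sigma_2$ sentence true in $\A$. So there is no $\Sigma_2$ Scott sentence. This proves (1).

A comeager subset of a perfect Polish space has size $2^{\aleph_0}$, and each class is countable. So $Y$ contains $2^{\aleph_0}$ classes.

Suppose that $Z\subseteq X$ is invariant, Borel, and not meager. Then $Z$ is comeager in some non-empty open $U$. By Lemma \ref{remarking}, it is comeager in $U^*$, and hence in $X$. Thus, every invariant Borel subset of $X$ is meager or comeager. If $F:Y\rightarrow 2^\omega$ witnessed smoothness, then each coordinate of $F$ would be constant on a comeager set. Then a single class would be comeager. This is impossible, since countable sets are meager in $X$.
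\end{proof}

\begin{thm}
\label{dichotomy}
Let $\psi$ be a $\Pi_2$ sentence. At least one of the following holds.
\begin{enumerate}
\item Every finitely generated model of $\psi$ has a $d$-$\Sigma_2$ Scott sentence.
\item For some $n$, there is an invariant $G_\delta$ set $Y\subseteq M_n$ of models of $\psi$, containing $2^{\aleph_0}$ classes, such that isomorphism on $Y$ is not smooth, and each member of $Y$ has a $d$-$\Sigma_2$ Scott sentence but none that is $\Pi_2$ or $\Sigma_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (1) fails, as witnessed by $(\A,\bar a)\in M_n$. Let $X$ be the set of models of $\psi$ in the closure of $[\A]$. By Lemmas \ref{Gdelta} and \ref{remarking}, $X$ is an invariant $G_\delta$ set. The class $[\A]$ is dense in $X$. By Corollary \ref{condensed}, it has no isolated points, so $X$ has none. Proposition \ref{exact} gives (2).
\end{proof}

\begin{cor}
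\label{few}
Suppose that a $\Pi_2$ sentence has fewer than $2^{\aleph_0}$ finitely generated models, up to isomorphism, or that isomorphism on its marked models is smooth for each $n$. Then all of its finitely generated models have $d$-$\Sigma_2$ Scott sentences.
\end{cor}

\noindent
\textbf{Example 2}. By Hilbert's Basis Theorem, there are only countably many finitely generated commutative rings. By a theorem of P.~Hall \cite{Hall}, there are only countably many finitely generated metabelian groups. So all of these structures have $d$-$\Sigma_2$ Scott sentences.

The same holds for a finitely generated group $G\leq GL_m(K)$, where $K$ is a field. Each model of the universal theory of $G$ embeds in $GL_m(K^*)$, for some elementary extension $K^*$ of $K$. A finitely generated model therefore embeds in $GL_m(R)$, for a finitely generated commutative ring $R$, and there are only countably many such groups.

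Several of these cases are known, with proofs that depend on the class; see \cite{HH}, \cite{Ho}, and \cite{Paolini}. Corollary \ref{few} derives them all from counting.

\bigskip
\noindent
\textbf{Example 3}. Finite generation is essential in Corollary \ref{few}. Ehrenfeucht's theory of a dense linear ordering with an increasing sequence of constants has $\Pi_2$ axioms and three countable models. Gonzalez, Rossegger, and Turetsky \cite{GRT} showed that one of these has Scott complexity exactly $\Sigma_3$.

\section{Simple groups}

By Corollary \ref{meager}, the self-reflective groups are meager among the finitely generated simple groups. We now show that there are nevertheless many of them.

\begin{thm}
\label{simple}
Every countable group embeds in a finitely generated simple group with no $d$-$\Sigma_2$ Scott sentence.
\end{thm}

We recall the construction from \cite{BZ}, in the case of an infinite group $G$ acting on itself by left multiplication. Let $C=2^\omega$.

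A \emph{prefix} is a function $\varphi:G\rightarrow 2^{<\omega}$ whose value is the empty string outside a finite set, the \emph{support} of $\varphi$. We concatenate functions on $G$ pointwise. For a function $\lambda$ on $G$ and $g\in G$, we let $(g\cdot\lambda)(s)=\lambda(g^{-1}s)$. The \emph{brick} $B(\varphi)$ is the set $\{\varphi\lambda:\lambda\in C^G\}$. For prefixes $\varphi,\psi$ and $g\in G$, let
\[
[\psi,g,\varphi]:B(\varphi)\rightarrow B(\psi)
\]
be the homeomorphism taking $\varphi\lambda$ to $\psi(g\cdot\lambda)$.

A \emph{table} over $G$ is a finite list of triples $[\psi_i,g_i,\varphi_i]$ such that the bricks $B(\varphi_i)$ partition $C^G$, and so do the bricks $B(\psi_i)$. A table defines a homeomorphism of $C^G$. These homeomorphisms form a group, which we call $V(G)$. The maps $\tau_g:\lambda\mapsto g\cdot\lambda$ form a copy of $G$ in $V(G)$.

\begin{thm}[Belk--Zaremsky]
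\label{BZ}
The group $V(G)$ is simple. If $G$ is finitely generated, then so is $V(G)$.
\end{thm}

We shall show that $V$ preserves existentially closed embeddings. We use the following rules, which are read off from the definitions.

\begin{enumerate}
\item[(R1)] The inverse of $[\psi,g,\varphi]$ is $[\varphi,g^{-1},\psi]$.

\item[(R2)] The bricks $B(\psi)$ and $B(\varphi')$ meet iff for each $s$, one of $\psi(s)$ and $\varphi'(s)$ extends the other. In this case, the intersection is $B(\psi\chi)=B(\varphi'\chi')$, where $\chi$ and $\chi'$ supply the missing suffixes. The composite $[\psi',h,\varphi']\circ[\psi,g,\varphi]$, on its natural domain, is then
\[
[\psi'(h\cdot\chi'),\ hg,\ \varphi(g^{-1}\cdot\chi)].
\]

\item[(R3)] The map $[\psi,g,\varphi]$ is the identity on its domain iff $g=1$ and $\varphi=\psi$.
\end{enumerate}

For (R3), suppose $g\not=1$. Since $G$ is infinite, there is some $s$ such that $s$ and $g^{-1}s$ lie outside both supports. Coordinate $s$ of the output is coordinate $g^{-1}s$ of the input, so the map is not the identity. If $g=1$ and the map is the identity, then $B(\varphi)=B(\psi)$, so $\varphi=\psi$.

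A finite list of triples is described by two pieces of data. The first is a finite tuple of \emph{parameters} from $G$, consisting of the elements $g_i$ and lists of the supports of the prefixes. The second is a \emph{shape}, which gives the number of triples, the length of each list, and the string assigned to each position in each list. The shape does not depend on $G$.

\begin{lem}
\label{translation}
Fix $k$ shapes and a finitary quantifier-free formula $\xi(z_1,\ldots,z_k)$ in the language of groups. There is a finitary quantifier-free formula $\xi^*$ such that for every infinite group $G$ and every tuple of parameters $\bar g$ from $G$, the following are equivalent:
\begin{enumerate}
\item $G\models\xi^*(\bar g)$,
\item the given shapes, with parameters $\bar g$, describe $k$ tables, and the corresponding elements of $V(G)$ satisfy $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements in each list must be distinct. Finitely many bricks partition $C^G$ iff their projections to the finitely many coordinates in their supports form a partition. Given the shapes, both conditions depend only on which parameters are equal.

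It remains to treat an equation $u(z_1,\ldots,z_k)=1$. Using (R1) and (R2), we compute a table for $u$, one letter at a time. Every group element and every point of a support that arises is a group word in $\bar g$. To apply (R2), we need to know only which of finitely many such words are equal. By (R3), the final table defines the identity iff each of its triples has the form $[\varphi,1,\varphi]$. This again depends only on finitely many equalities between words.

Thus, the computation is described by a finite decision tree that does not depend on $G$, in which each question is an equation in $\bar g$. We take the disjunction over the accepting branches. Boolean combinations of equations are then handled in the obvious way.
\end{proof}

\begin{lem}
\label{functor}
Let $H$ be an infinite, proper, existentially closed subgroup of $G$. Then $V(H)$ is isomorphic to a proper existentially closed subgroup of $V(G)$.
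\end{lem}

\begin{proof}
We regard a table over $H$ as a table over $G$, with the same shape and parameters. Quantifier-free formulas have the same meaning in $H$ as in $G$. So Lemma \ref{translation}, applied to the formulas $z_1=z_2$ and $z_1z_2=z_3$, shows that this gives a well-defined embedding of $V(H)$ in $V(G)$. We identify $V(H)$ with its image.

Suppose that $\tau_g$ is defined by a table over $H$, and let $[\psi,h,\varphi]$ be one of its triples. Composing with $\tau_g^{-1}$ and applying (R3), we get $g=h\in H$. Since $H\not=G$, the subgroup $V(H)$ is proper.

Now, suppose that $V(G)\models\xi(\bar p,\bar q)$, where $\xi$ is finitary and quantifier-free, and $\bar p$ is in $V(H)$. Choose tables for $\bar p$, with parameters $\bar h$ in $H$, and tables for $\bar q$, with parameters $\bar g$ in $G$. Take $\xi^*$ for these shapes, so that $G\models\xi^*(\bar h,\bar g)$. Since $H$ is existentially closed in $G$, there is some $\bar g'$ in $H$ with $H\models\xi^*(\bar h,\bar g')$. With the same shapes, $\bar g'$ describes a tuple $\bar q\,'$ such that $V(H)\models\xi(\bar p,\bar q\,')$.
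\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
By the theorem of Higman, Neumann, and Neumann \cite{HNN}, the given group embeds in a finitely generated group $K$. By Theorem \ref{HH}, there is a finitely generated group $G_0$ that is isomorphic to a proper existentially closed subgroup $H_0$. Both are necessarily infinite.

Let $G=G_0\times K$ and $H=H_0\times K$. Then $H$ is existentially closed in $G$. To see this, take witnesses in $G$ for an existential sentence with parameters from $H$. We keep their second coordinates. We replace their first coordinates by elements of $H_0$ that give the same truth values, in the first factor, to the finitely many equations in the sentence.

By Lemma \ref{functor}, $V(H)$ is a proper existentially closed subgroup of $V(G)$. Since $H\cong G$, we have $V(H)\cong V(G)$. By Theorem \ref{BZ}, $V(G)$ is finitely generated and simple. So it is self-reflective, and it contains a copy of $K$. By Theorem \ref{HH}, it has no $d$-$\Sigma_2$ Scott sentence.
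\end{proof}

There are $2^{\aleph_0}$ finitely generated groups, and a countable group has only countably many finitely generated subgroups. Therefore, there are $2^{\aleph_0}$ self-reflective simple groups. In particular, a self-reflective group may be Hopfian.

\section{Problems}

\begin{enumerate}

\item Let $X$ be the space of all $n$-generated marked groups, where $n\geq 2$. Is there a computable $\Pi_1$ formula with the two features in Theorem \ref{main}?

\item Do the self-reflective groups form a null set for every non-atomic probability measure on the marked groups that is invariant under $Aut(F_n)$?

\item By Theorem \ref{characterization}, the self-reflective groups form a $\mathbf{\Sigma^0_3}$ set of marked groups. Is this set $\mathbf{\Sigma^0_3}$-complete?

\item Is there a self-reflective group that is residually finite? Is there one that is both simple and amenable?

\end{enumerate}

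\begin{thebibliography}{99}

\normalsize
\baselineskip=17pt

\bibitem{AKM} R.\ Alvir, J.\ F.\ Knight, and C.\ McCoy, ``Complexity of Scott sentences'', \emph{Fund.\ Math.}, vol.\ 251(2020), pp.\ 109-129.

\bibitem{BZ} J.\ Belk and M.\ C.\ B.\ Zaremsky, ``Twisted Brin--Thompson groups'', \emph{Geom.\ Topol.}, vol.\ 26(2022), pp.\ 1189-1223.

\bibitem{GRT} D.\ Gonzalez, D.\ Rossegger, and D.\ Turetsky, ``Scott analysis below the Vaught ordinal'', pre-print, arXiv:2606.15205.

\bibitem{Grigorchuk} R.\ I.\ Grigorchuk, ``Degrees of growth of finitely generated groups and the theory of invariant means'', \emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.}, vol.\ 48(1984), pp.\ 939-985.

\bibitem{Hall} P.\ Hall, ``Finiteness conditions for soluble groups'', \emph{Proc.\ London Math.\ Soc.}, vol.\ 4(1954), pp.\ 419-436.

\bibitem{HT} M.\ Harrison-Trainor, ``Scott ranks of models of a theory'', \emph{Adv.\ Math.}, vol.\ 330(2018), pp.\ 109-147.

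\bibitem{HH} M.\ Harrison-Trainor and M.-C.\ Ho, ``On optimal Scott sentences of finitely generated algebraic structures'', \emph{PAMS}, vol.\ 146(2018), pp.\ 4473-4485.

\bibitem{HH2} M.\ Harrison-Trainor and M.-C.\ Ho, ``Finitely generated groups are universal among finitely generated structures'', \emph{Ann.\ Pure Appl.\ Logic}, vol.\ 172(2021).

\bibitem{HNN} G.\ Higman, B.\ H.\ Neumann, and H.\ Neumann, ``Embedding theorems for groups'', \emph{J.\ London Math.\ Soc.}, vol.\ 24(1949), pp.\ 247-254.

\bibitem{Ho} M.-C.\ Ho, ``Describing groups'', \emph{PAMS}, vol.\ 145(2017), pp.\ 2223-2239.

\bibitem{KS} J.\ F.\ Knight and V.\ Saraph, ``Scott sentences for certain groups'', \emph{Archive for Math.\ Logic}, vol.\ 57(2018), pp.\ 453-472.

\bibitem{Montalban} A.\ Montalb\'an, ``A robuster Scott rank'', \emph{PAMS}, vol.\ 143(2015), pp.\ 5427-5436.

\bibitem{Olshanskii} A.\ Yu.\ Ol'shanskii, ``Almost every group is hyperbolic'', \emph{Internat.\ J.\ Algebra Comput.}, vol.\ 2(1992), pp.\ 1-17.

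\bibitem{Osin} D.\ Osin, ``A topological zero-one law and elementary equivalence of finitely generated groups'', \emph{Ann.\ Pure Appl.\ Logic}, vol.\ 172(2021).

\bibitem{Paolini} G.\ Paolini, ``Computable Scott sentences and the weak Whitehead problem for finitely presented groups'', arXiv:2401.00079.

\bibitem{Scott} D.\ Scott, ``Logic with denumerably long formulas and finite strings of quantifiers'', in \emph{The Theory of Models}, ed.\ by J.\ Addison, L.\ Henkin, and A.\ Tarski, North-Holland, 1965, pp.\ 329-341.

\end{thebibliography}
\end{document}
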